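# A short proof of Widom's conjecture by counting angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin and Novikov proved that the Hankel product attached to a totally positive Toeplitz symbol has its spectrum in $[0,1]$, settling a conjecture of Widom. We give a short, self-contained proof of their theorem. It rests on the triangle inequality for angles in the plane. A variant of the argument gives the same conclusion for every finite section of the operator.

## 1. The theorem

Let

$$
\phi_\pm(z)=e^{\gamma^\pm z^{\pm1}}\prod_{i\ge1}\frac{1+\beta_i^\pm z^{\pm1}}{1-\alpha_i^\pm z^{\pm1}},
\tag{1}
$$

where $\gamma^\pm\ge0$, $\ 0\le\alpha_i^\pm,\beta_i^\pm<1$, and $\sum_i(\alpha_i^\pm+\beta_i^\pm)<\infty$. Put $b=\phi_-/\phi_+$ and

$$
T_{pq}=\sum_{k\ge1}b_{p+k}\,(b^{-1})_{-q-k}\qquad(p,q\in\mathbb Z),
$$

where the subscripts on the right denote Fourier coefficients on the unit circle.

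**Theorem 1.** *For every integer $n$, the operator $T_n=(T_{pq})_{p,q\ge n}$ on $\ell^2(n,n+1,\dots)$ has its spectrum in $[0,1]$.*

**Previous results.** Widom [W] conjectured this for finite products $\phi_+=\prod(1+r_iz)$ and $\phi_-=\prod(1-s_j/z)^{-1}$. Special cases in which the matrix is symmetric or symmetrizable appear in [BDR] and [W].

Borodin and Novikov [BN] proved Theorem 1 for $n\ge0$, and theirs is the only proof of the general case that I know. It verifies an operator identity by evaluating sixfold contour integrals. It then obtains total positivity from Giambelli's formula and positive specializations of Schur functions. Finally it uses an identity for minors, the Gantmacher–Krein theorem on the eigenvalues of totally positive matrices, and a limit of Fredholm determinants.

**What is new.** The proof below uses none of these tools, and no determinants or minors. We attach to a complex sequence the quantity

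$$
(\text{total angle between successive entries})-\pi\cdot(\text{degree}).
$$

Its monotonicity shows directly that, in a finite approximation, every eigenvalue $\lambda\ne0,1$ satisfies $\lambda/(\lambda-1)<0$. All $n$ are treated at once, and only basic facts about compact operators are assumed.

The complete proof is in Sections 2 and 3. Section 4 checks that it covers the other spectral assertions of [BN]. Section 5 proves the extension to finite sections, which is not in [BN].

**Borrowed ideas.** The elementary moves below are the standard generators of total positivity [Wh]. That deleting vertices or cutting corners does not increase total turning is classical; see [M] and the survey [G]. The treatment of the degree imitates the usual proof of Descartes' rule of signs. The use of triangular factors follows the style of [BW]. Up to signs and reindexing, the operator $M$ in Section 3 is the one called $1+L$ in [BN].

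## 2. The angle lemma

A *move* on a complex sequence $(x_j)_{j\in\mathbb Z}$ replaces one entry $x_j$ by $x_j+ax_k$, where $k=j\pm1$ and $a\ge0$. Moves are invertible linear maps. Fix $n$. For a complex number $s\ne0$, let $D_s$ multiply the entries of index $\ge n$ by $s$ and leave the others unchanged.

**Lemma 2.** *Let $A$ and $B$ be finite products of moves. Suppose that $w\neq0$ has finite support in $\{j\ge0\}$ and that $AD_sBw$ is supported in $\{j<0\}$. Then $s$ is a negative real number.*

*Proof.* For nonzero $u,v\in\mathbb C$, let $\angle(u,v)=|\operatorname{Arg}(u/v)|\in[0,\pi]$. For a finitely supported $x\ne0$, let $\tau(x)$ be the sum of the angles between successive nonzero entries, zeros being skipped. Let $d(x)$ be the index of the last nonzero entry, and put

$$
\Theta(x)=\tau(x)-\pi d(x).
$$

*A move does not increase $\Theta$.* We may assume $ax_k\neq0$. Perform the move by inserting $y=x_j+ax_k$ between $x_j$ and $x_k$ in the list of entries, and then deleting $x_j$. The insertion does not change $\tau$. This is clear if $y=0$ or $x_j=0$, and otherwise

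$$
\angle(x_j,y)+\angle(y,x_k)=\angle(x_j,x_k).
$$

The deletion does not increase $\tau$, by the triangle inequality.

It remains to consider a move that lowers $d$, which requires $j=d(x)$ and $y=0$. Then $k=j-1$ and $x_j=-ax_{j-1}$. So $d$ drops by exactly $1$, $\tau$ drops by exactly $\pi$, and $\Theta$ is unchanged.

*The map $D_s$ increases $\Theta$ by at most $|\operatorname{Arg}s|$.* Indeed, it preserves $d$ and changes at most one of the angles, by at most that amount.

Now $w$ has at most $d(w)+1$ nonzero entries, so $\Theta(w)\le0$. The nonzero sequence $x=AD_sBw$ has $d(x)\le-1$, so $\Theta(x)\ge\pi$. Therefore

$$
\pi\le\Theta(x)\le\Theta(w)+|\operatorname{Arg}s|\le|\operatorname{Arg}s|.\qquad\blacksquare
$$

## 3. Proof of Theorem 1

Write $\ell^2(\mathbb Z)=H_-\oplus H_+$, where $H_-$ and $H_+$ consist of the sequences supported in $j<0$ and $j\ge0$. Let $Q$, $P$ and $P_n$ be the coordinate projections onto $j<0$, $j\ge0$ and $j\ge n$. A continuous function $f$ on the circle acts by multiplication of Fourier series. Its matrix is $(f_{p-q})$ and its norm is $\max|f|$. We use two standard facts.

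**(a)** *The commutator $[f,Q]=-[f,P]$ is compact.* Indeed, it has finite rank when $f$ is a trigonometric polynomial, and these are dense.

**(b)** *If $A_m\to A$ in norm, $A$ is compact, and every $A_m$ has spectrum in $[0,1]$, then so does $A$.* Otherwise $A$ has an isolated eigenvalue outside $[0,1]$. On a small circle around it, $\oint(\zeta-A)^{-1}d\zeta=\lim\oint(\zeta-A_m)^{-1}d\zeta=0$. But the left side multiplies an eigenvector by $2\pi i$.

### Step 1. Reduction to finite products

The projection $K=bQb^{-1}$ has matrix $(T_{pq})$. So we must show that $P_nKP_n=0\oplus T_n$ has spectrum in $[0,1]$. This operator is compact, because $K-Q$ is compact by (a) and $P_nQP_n$ has finite rank.

In (1), keep the factors with $i\le m$ and replace the exponential by $(1+\gamma^\pm z^{\pm1}/m)^m$, where $m>\gamma^\pm$. As $m\to\infty$, these functions and their reciprocals converge uniformly on the circle, so the corresponding projections converge to $K$ in norm. By (b), we may assume that $\gamma^\pm=0$ and that the products are finite.

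### Step 2. Replacing $b$ by a compact perturbation of the identity

Let $L$ and $U$ be multiplication by $\phi_+$ and $\phi_-$. The matrices $L^{\pm1}$ are lower triangular and $U^{\pm1}$ are upper triangular. In particular, $LH_+=H_+$ and $UH_-=H_-$. Put

$$
M=L^{-1}QL+UPU^{-1}.
$$

By (a), $M-1$ is compact. On $H_-$ the second summand vanishes, and $QL:H_-\to H_-$ has inverse $QL^{-1}$. On $H_+$ the first summand vanishes, and $PU^{-1}:H_+\to H_+$ has inverse $PU$. Thus, by triangularity alone, $M$ restricts to bijections

$$
H_-\to L^{-1}H_-,\qquad H_+\to UH_+.
\tag{2}
$$

The invertible operator $b=L^{-1}U=UL^{-1}$ maps $H_-$ and $H_+$ onto the same two spaces. Hence $b^{-1}M$ is invertible and commutes with $Q$. It follows that $M$ is invertible and

$$
K=MQM^{-1}.
$$

### Step 3. Truncation

For a matrix $A$, let $A_N$ agree with $A$ on $[-N,N]^2$ and with the identity matrix elsewhere. Taking the block $[-N,N]^2$ respects products of lower triangular matrices, and also products of upper triangular matrices. This has two consequences.

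First, $L_N$ and $U_N$ are finite products of moves. Indeed, the moves $x_j\mapsto x_j+ax_{j-1}$ for $-N<j\le N$ give $(1+az)_N$ when performed in decreasing order of $j$. They give $((1-az)^{-1})_N$ when performed in increasing order. The factors of $U_N$ are the mirror images of these.

Second, $M_N=L_N^{-1}QL_N+U_NPU_N^{-1}$. So (2) also holds for $M_N,L_N,U_N$.

Since $M-1$ is compact, $M_N\to M$ in norm. For large $N$ we can therefore form the projection

$$
R=M_NQM_N^{-1},
$$

which tends to $K$ in norm as $N\to\infty$. Its range is $L_N^{-1}H_-$ and its kernel is $U_NH_+$. Its matrix agrees with that of $Q$ outside $[-N,N]^2$, so $P_nRP_n$ has finite rank. By (b), it suffices to show that the eigenvalues of $P_nRP_n$ lie in $[0,1]$.

### Step 4. The eigenvalues

Let $\lambda\ne0,1$ be an eigenvalue of $P_nRP_n$, with eigenvector $f=P_nf$. Put

$$
g=Rf\in L_N^{-1}H_-,\qquad h=Rf-f\in U_NH_+.
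$$

For $j<n$ we have $g_j=h_j$. For $j\ge n$ we have $g_j=\lambda f_j$ and $h_j=(\lambda-1)f_j$. Hence $h\neq0$ and

$$
g=D_sh,\qquad s=\frac{\lambda}{\lambda-1}.
$$

So $w=U_N^{-1}h$ is a nonzero vector of $H_+$ with

$$
L_ND_sU_Nw=L_Ng\in H_-.
$$

For $j>N$, the $j$th entry of the left side is $w_j$ or $sw_j$, so $w_j=0$. Thus $w$ has finite support, and Lemma 2 gives $s<0$. Therefore $\lambda=s/(s-1)\in(0,1)$. This proves Theorem 1. $\blacksquare$

## 4. The formulation in [BN]

Theorem 4 of [BN] concerns the restrictions to $p,q\ge n$ of two matrices. Expanding the geometric series in their integral formulas gives

$$
(K_{11})_{pq}=(-1)^{p+q}T_{pq},\qquad 
(K_{22})_{pq}=\sum_{k\ge1}b_{-p-k}\,(b^{-1})_{q+k}.
$$

The first is conjugate to $T$ by a diagonal matrix of signs. For the second, the functions $\tilde\phi_\pm(z)=1/\phi_\mp(-1/z)$ again have the form (1), and $\tilde b(z)=b(-1/z)$. Hence $(K_{22})_{pq}=(-1)^{p+q}\tilde T_{pq}$, and Theorem 1 covers both matrices.

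The proof in [BN] also shows that $1$ is not an eigenvalue when $n=0$. This is immediate here, since for any symbols (1) the projection $K$ has range $L^{-1}H_-$ and kernel $UH_+$. If $T_0f=f$, then

$$
Kf-f\in H_-\cap UH_+=U(H_-\cap H_+)=0.
$$

Hence $f=Kf\in H_+\cap L^{-1}H_-=L^{-1}(H_+\cap H_-)=0$.

## 5. An extension to finite sections

This section is not needed for Theorem 1. Since $T$ need not be self-adjoint, the next result is not a formal consequence of that theorem.

**Theorem 3.** *For every finite interval $I\subset\mathbb Z$, the eigenvalues of $(T_{pq})_{p,q\in I}$ lie in $[0,1]$.*

*Proof.* Replace $P_n$ by the coordinate projection onto $I$, and let $D_s$ multiply the entries in $I$ by $s$. Section 3 then applies unchanged, once Lemma 2 is proved for this $D_s$.

Let $u(x)$ be the first nonzero entry of $x$, let $v(x)=(-1)^{d(x)}x_{d(x)}$, and put

$$
\Theta'(x)=\Theta(x)+\angle(u(x),v(x)).
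$$

*(i) A move does not increase $\Theta'$.* Use the notation of Lemma 2, with $ax_k\ne0$. The move leaves $u$ and $v$ unchanged except in two cases.

- If $k=j+1$ and all entries to the left of $j$ vanish, then only $u$ can change. It turns through $0$ if $x_j=0$, through $\pi$ if $y=0$, and through $\angle(x_j,y)$ otherwise.
- If $k=j-1$ and all entries to the right of $j$ vanish, then only $v$ can change. It turns through $\pi$ if $x_j=0$, through $0$ if $y=0$, and through $\angle(x_j,y)$ otherwise.

In each case $\Theta$ drops by exactly the angle listed, so the triangle inequality gives the claim.

*(ii) The map $D_s$ increases $\Theta'$ by at most $2|\operatorname{Arg}s|$.* The sum $\Theta'+\pi d$ has one term for each cyclically successive pair of nonzero entries. At most two such pairs have exactly one index in $I$, and only their terms change.

*(iii) If $w$ is supported in $j\ge0$, then $\Theta'(w)\le0$.* This is clear when $w$ has one nonzero entry. Append the remaining nonzero entries from left to right. Appending $w_j$ after $w_i$ increases $\Theta'$ by at most

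$$
\angle(w_i,w_j)+\angle\bigl(w_i,(-1)^{j-i}w_j\bigr)-\pi(j-i).
$$

This is $0$ if $j-i=1$ and at most $0$ if $j-i\ge2$.

*(iv) If $x$ is supported in $j<0$, then $\Theta'(x)\ge2\pi$.* This is clear if $d(x)\le-2$. If $d(x)=-1$, then

$$
\Theta'(x)\ge\angle(u(x),x_{-1})+\pi+\angle(u(x),-x_{-1})=2\pi.
$$

For $x=AD_sBw$ as in Lemma 2, these four facts give $2\pi\le2|\operatorname{Arg}s|$. Hence $s<0$, as required. $\blacksquare$
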